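\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Sections of abelian schemes over linear curve sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

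\begin{document}
\maketitle

\section{Introduction}
\subsection{}
Let $B$ be a smooth, irreducible, quasi-projective variety of dimension $n\geq 2$ over an uncountable algebraically closed field $k$. Fix a generically unramified morphism $u:B\to\P^N$, for instance an embedding, and let $X$ be the closure of its image. A \emph{curve of type} $(d_1,\dots,d_{n-1})$ in $B$ is the inverse image of an intersection of hypersurfaces of these degrees. It is \emph{linear} if every $d_i$ is $1$. If $A$ is an abelian scheme over $B$, we write $A(C)$ for its group of sections over $C\subset B$. Our results are the following.

\begin{thm}\label{thm:main}
For $k=\C$ the following are equivalent.
\begin{enumerate}
\item For every abelian scheme $A$ over a non-empty open subset $B'$ of $B$, the restriction map $A(B')\to A(C\cap B')$ is an isomorphism for a very general linear curve $C$.
\item $X$ is not a cone, with vertex of dimension $n-2$, over a rational curve of degree at most $6$.
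\end{enumerate}
\end{thm}

Here a linear space counts as a cone over a line. Thus (1) holds if $X$ is smooth and not linear, if its curve sections are irrational, or if $\deg X\geq 7$.

\begin{thm}\label{thm:any}
Let $k$ have any characteristic, let $A\to B$ be an abelian scheme, and let $C$ be a very general curve of type $(d_1,\dots,d_{n-1})$. Then $A(B)\to A(C)$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item Some $d_i$ is at least $2$.
\item All $d_i$ are $1$, and a general linear surface section $Y$ of $X$ has a hyperplane section with an ordinary double point at a smooth point of $Y$.
\end{enumerate}
\end{thm}

In response to a question of Graber, Harris, Mazur and Starr \cite[Question 4]{ghms}, Fakhruddin \cite{fak} proved that restriction is an isomorphism for curves of large multidegree, when $k=\C$ and $B$ has a compactification with boundary of codimension at least two. Graber and Starr \cite[Theorem 1.3]{gs} removed the condition on the boundary. They showed that one may take the inverse image of a very general plane or pair of incident lines in any characteristic, and of a very general conic in characteristic zero; see \cite{qu} and \cite{ji} for extensions and applications. For hyperplane sections, Kahn and Liu \cite{kl} proved injectivity on Lang--N\'eron groups, up to $p$-torsion.

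Theorem \ref{thm:any}(1), with $N=n$ and type $(1,\dots,1,2)$, extends the theorem on conics to all characteristics. The only type it leaves out is the linear one, which Theorem \ref{thm:main} settles completely over $\C$.

\subsection{}
The proofs run as follows. Sections over a very general hyperplane section give classes with finite monodromy orbit in its first cohomology with coefficients in the Tate module, and we have to show that these classes are invariant. The essential case is that of a surface. As in the work of Brylinski \cite{bry} and Beilinson \cite{beil}, the Radon transform shows that the variable part of this cohomology is irreducible when the coefficients are. A nodal hyperplane section makes its monodromy infinite; this is a form of the unipotence argument of \cite{fak}. That proves Theorem \ref{thm:any}.

Over $\C$ the remaining surfaces are ruled. A section which does not extend forces an adjoint twist of the Hodge bundle to have no global sections, and Koll\'ar's vanishing theorems then show that $X$ is a cone over a rational curve. Finally, the integrality of the local monodromy around the vertex gives $\deg X\leq 2\pi$.

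\begin{rem}
We do not classify the exceptions for linear curves in positive characteristic. There the analogue of Theorem \ref{thm:main} is false: \S\ref{sec:charp} gives smooth non-linear surfaces, and cones of arbitrarily large degree, for which restriction is not surjective.
\end{rem}

\subsection{Conventions}
A very general point is a closed point outside a countable union of proper closed subsets, which may depend on $A$. A curve is rational if its normalisation is $\P^1$. We fix a prime $\ell$ different from the characteristic $p\geq 0$ of $k$.

\section{Preliminary reductions}
\subsection{}
Since $B$ is smooth, $A(B)=A(k(B))$ by Weil's extension theorem. We may therefore regard $A$ as an abelian variety over $k(B)$ and shrink $B$ when convenient. In this section we assume that $u$ is unramified.

Let $\Pd$ be the dual projective space, $K=k(\Pd)$, $\Kb$ an algebraic closure of $K$, and $G=\mathrm{Aut}(\Kb/K)$. Let $D\subset B_{\Kb}$ be the inverse image of the tautological hyperplane. It is smooth and irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{jou}. The function field $K_1$ of the incidence variety $\{(b,H):u(b)\in H\}$ is purely transcendental over $k(B)$, and $\Kb(D)$ is a normal algebraic extension of $K_1$ with automorphism group $G$.

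We call $A$ \emph{good} if $A(B_{\Kb})\to A(D)$ is bijective. This is unaffected by shrinking $B$. The next lemma is standard; compare \cite[Lemma 2.1]{vial}.

\begin{lem}\label{lem:vg}
Let $k_0\subset k$ be a countable algebraically closed field of definition for $B$, $u$ and $A$, and let $H\in\Pd(k)$ lie on no proper closed subset defined over $k_0$. Then $A$ is good if and only if $A(B)\to A(u^{-1}(H))$ is bijective.
\end{lem}

\begin{proof}
The point $H$ embeds $k_0(\Pd)$ in $k$. The algebraically closed fields $k$ and $\Kb$ have the same transcendence degree over $k_0(\Pd)$, so they are isomorphic over it. Such an isomorphism identifies the two restriction maps.
\end{proof}

\begin{lem}\label{lem:closed}
The field $k(B)$ is algebraically closed in $\Kb(D)$.
\end{lem}

\begin{proof}
Suppose that $\Kb(D)$ contains a non-trivial finite separable extension of $k(B)$. After shrinking $B$, this comes from a connected finite \'etale cover $B'\to B$ of degree greater than one. Then $B'\times_BD\to D$ has a section, so $B'\times_BD$ is reducible. This contradicts Bertini's theorem for $B'\to\P^N$.

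It remains to exclude, when $p>0$, an element $h\in k(B)$ which is a $p$-th power in $\Kb(D)$ but not in $k(B)$. For such an element $dh$ is non-zero on $B$ and restricts to zero on $D$. In affine coordinates write the equation of $D$ as $a_0+\sum_{i=1}^N a_ix_i=0$ with $a_N=1$. Then $\sum_i a_i\,dx_i\wedge dh=0$ in $\Omega^2_{k(B)/k}\otimes_{k(B)}\Kb(D)$. As $a_1,\dots,a_N$ are linearly independent over $k(B)$, we get $dx_i\wedge dh=0$ for all $i$. The $dx_i$ span $\Omega^1_{k(B)/k}$, which has dimension $n\geq2$. Hence $dh=0$, a contradiction.
\end{proof}

\subsection{}
Let $T$ be the $k(B)/k$-trace of $A$. The map $T_{k(B)}\to A$ is injective on field-valued points, and $A(B)/T(k)$ is finitely generated by the Lang--N\'eron theorem; see \cite{conrad}. We also have
\begin{equation}\label{eq:trace}
A(B_{\Kb})=A(B)+T(\Kb).
\end{equation}
Indeed, an element on the left spreads out to a family of sections $\sigma_z$ parametrised by a smooth $k$-variety $Z$, and $z\mapsto\sigma_z-\sigma_{z_0}$ factors through the Albanese variety of $Z$, hence through $T$. Put
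\[
M=A(D)/T(\Kb).
\]

\begin{prop}\label{prop:crit}
The map $A(B_{\Kb})\to A(D)$ is injective. The group $M$ is finitely generated and $G$ acts on it through a finite quotient. Moreover $A$ is good if and only if $G$ acts trivially on $M\otimes\Q$.
\end{prop}

\begin{proof}
We shall use the following fact twice. If a point of an abelian variety is defined over a purely inseparable extension of the ground field, then some non-zero multiple of it is rational. This holds because multiplication by $p$ factors through Frobenius.

Suppose that $\sigma_0+t$ vanishes on $D$, with $\sigma_0\in A(B)$ and $t\in T(\Kb)$. Then $t$ is fixed by $G$, so a non-zero multiple of $t$ lies in $T(K)=T(k)$. As $k$ is algebraically closed, $t\in T(k)$. So $\sigma_0+t$ belongs to $A(k(B))$, which injects into $A(\Kb(D))$. By \eqref{eq:trace} this proves injectivity.

By Lemma \ref{lem:closed}, $A(B)$ and $A(D)$ have the same torsion. By the Lang--N\'eron theorem, the corank of the $\ell$-primary torsion of each group is twice the dimension of the corresponding trace. So $T_{\Kb}$ maps onto the $\Kb(D)/\Kb$-trace, and $M$ is finitely generated. Every element of $A(D)$ has finite $G$-orbit, so $G$ acts on $M$ through a finite quotient.

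If $A$ is good, then $G$ acts trivially on $M$ by \eqref{eq:trace}. Conversely, suppose that $G$ acts trivially on $M\otimes\Q$, and let $\sigma\in A(D)$. The sum $\sigma'$ of the conjugates of $\sigma$ is defined over a purely inseparable extension of $K_1$. So a non-zero multiple of $\sigma'$ lies in $A(K_1)=A(B)$. In $M\otimes\Q$ the class of $\sigma'$ is a positive multiple of that of $\sigma$. Since $T(\Kb)$ is divisible, there are $m>0$ and $t\in T(\Kb)$ with $m(\sigma-t)\in A(B)$. The point $\sigma-t$ is then algebraic over $k(B)$, and it lies in $A(B)$ by Lemma \ref{lem:closed}.
\end{proof}

\begin{lem}\label{lem:weil}
\begin{enumerate}
\item An abelian variety over $k(B)$ is good if and only if all its simple isogeny factors are good.
\item $A$ is good if and only if its Weil restriction from $k(B)$ to $k(X)$ is good with respect to $X\subset\P^N$.
\end{enumerate}
\end{lem}

\begin{proof}
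The representation $M\otimes\Q$ is invariant under isogeny and additive in $A$, which gives (1). The extension $k(B)/k(X)$ is finite and separable, so the Weil restriction is an abelian variety. If $D_X$ denotes the geometric generic hyperplane section of $X$, then $k(B)\otimes_{k(X)}\Kb(D_X)=\Kb(D)$ because $D$ is integral. Hence the two restriction maps in (2) are the same.
\end{proof}

\subsection{}
Let $\V_\ell$ be the rational $\ell$-adic Tate module of $A$, a lisse sheaf on $B$. Since $T(\Kb)$ is divisible and $M$ is finitely generated, the Kummer sequences give a $G$-equivariant injection
\begin{equation}\label{eq:kummer}
M\otimes\Q_\ell\hookrightarrow H^1(D,\V_\ell).
\end{equation}

The next lemma is a variant of the result of \cite{gs} on planes. The weak Lefschetz theorem is applied to Kummer classes in the same way in \cite{kl}.

\begin{lem}\label{lem:high}
If $n\geq3$, then every $A$ is good.
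\end{lem}

\begin{proof}
By Deligne's weak Lefschetz theorem \cite[Corollary A.5]{katz}, the map $H^i(B,\V_\ell)\to H^i(u^{-1}(H),\V_\ell)$ is bijective for $i<n-1$ and general $H$. By generic base change the same is true for $D$. So $G$ acts trivially on $H^1(D,\V_\ell)$, and Proposition \ref{prop:crit} applies.
\end{proof}

\begin{lem}\label{lem:par}
Let $n=2$ and let $j:D\to\bar D$ be the smooth compactification. Then the image of \eqref{eq:kummer} lies in $H^1(\bar D,j_*\V_\ell)$.
\end{lem}

\begin{proof}
This subspace consists of the classes which vanish over the fraction field of the henselian local ring $R$ at each point of $\bar D-D$. A non-zero multiple of a given section extends to an $R$-point of the identity component of the N\'eron model. The group of such points is $\ell$-divisible, so the local Kummer class is zero.
\end{proof}

\section{Hyperplane sections with coefficients}
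\subsection{}
In this section $X\subset\P^N$ is a surface other than a plane, and $B$ is an open subset of its smooth locus. Let $\cI\subset\P^N\times\Pd$ be the incidence variety, with projections $\pr_1$ and $\pr_2$. The Radon transform of a perverse sheaf $P$ on $\P^N$ is
\[
\Phi(P)=R\pr_{2*}\,\pr_1^*P[N-1],\qquad \Phi^i(P)={}^pH^i\Phi(P).
\]
We use the following theorem of Brylinski \cite{bry}. For \'etale sheaves see \cite[Chapter IV]{kw} and \cite{ps}.

\begin{thm}\label{thm:radon}
The perverse sheaves $\Phi^i(P)$ are constant for $i\neq0$. The functor $\Phi^0$ induces an equivalence between the categories of perverse sheaves on $\P^N$ and on $\Pd$, each taken modulo the constant ones.
\end{thm}

Let $P=\IC_X(\U)$ be the intersection complex of a local system $\U$ on $B$. Intermediate extension commutes with smooth pullback and with passage to the geometric generic fibre. So, up to shift, $P$ restricts on the geometric generic hyperplane section to the intersection complex of $\U|_D$. By proper base change, the geometric generic stalk of $\Phi^0(P)$ is therefore the $G$-module $H^1(\bar D,j_*\U)$, placed in degree $-N$.

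\begin{prop}\label{prop:node}
Suppose that some hyperplane section of $X$ has an ordinary double point at a smooth point of $X$. Then every abelian variety over $k(X)$ is good.
\end{prop}

\begin{proof}
The sheaf $\V_\ell\otimes\Qlb$ is semisimple \cite[Corollaire 3.4.13]{weil2}. Let $\U$ be an irreducible summand. We shall show that every non-trivial irreducible subquotient of $H^1(\bar D,j_*\U)$ has infinite image. It follows that every subrepresentation with finite image is trivial, and the proposition then results from Lemma \ref{lem:par} and Proposition \ref{prop:crit}.

The perverse sheaf $P=\IC_X(\U)$ is simple and not constant. By Theorem \ref{thm:radon}, $\Phi^0(P)$ has exactly one non-constant Jordan--H\"older factor $Q$. If the support of $Q$ is not $\Pd$, there is nothing to prove. So let $Q=\IC_{\Pd}(\W)$. We must show that the $G$-module $W$ corresponding to $\W$ has infinite image.

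The pairs $(x,H)$, with $x$ a smooth point of $X$ and $H$ tangent to $X$ at $x$, form an irreducible variety of dimension $N-1$. Those for which $x$ is an ordinary double point of $X\cap H$ form an open subset, which is non-empty by hypothesis and unramified over $\Pd$. Let $(x,s)$ be its generic point. Then $x\in B$, and $s$ is the generic point of a divisor in $\Pd$. Let $I\subset G$ be an inertia group at $s$. For a complex $\mathcal G$ on $\Pd$, let $\phi(\mathcal G)$ be the cone of the specialisation map $\mathcal G_{\bar s}\to\mathcal G_{\Kb}$. It is a complex of $I$-modules, and it is acyclic if $\mathcal G$ is constant. Hence $\phi(\Phi(P))$ and $\phi(Q)$ have the same cohomology. Since $Q_{\bar s}=W^I[N]$, this cohomology is $W/W^I$.

On the other hand, by proper base change $\phi(\Phi(P))$ is, up to shift, the cohomology of the special fibre of the family of hyperplane sections over the strict henselisation at $s$, with coefficients in the vanishing cycles of $\pr_1^*P$. Near $x$ the coefficients are lisse, and the family is smooth except at $x$. So $x$ is an isolated point of the support of the vanishing cycles, and their stalk at $x$ is a direct summand. As $x$ is an ordinary double point of a curve, this stalk is isomorphic to $\U_x(-1)$, with trivial action of $I$ \cite[Expos\'e XV]{sga7}.

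Thus $W/W^I$ has a non-zero $I$-invariant vector. This is impossible if $I$ acts on $W$ through a finite group.
\end{proof}

\subsection{}\label{sec:hodge}
Now let $k=\C$. Let $a:A\to B$ be an abelian scheme of relative dimension $r>0$ and put $\V=R^1a_*\Q$. A polarisation identifies $\V(1)\otimes\Q_\ell$ with $\V_\ell$. Recall that $A\mapsto\V$ is an anti-equivalence from abelian schemes up to isogeny to polarisable variations of Hodge structure of type $\{(1,0),(0,1)\}$ admitting a lattice \cite[4.4.3]{hodge2}.

We use Saito's polarisable pure Hodge modules \cite{mhp,mhm}, with right $\mathcal D$-modules. They form a semisimple category, which is preserved by the perverse direct images under projective morphisms. On a smooth variety of dimension $m$, the module attached to a variation with Hodge bundles $\mathcal V^i=F^i\mathcal V$ has $F_{-m-i}=\omega\otimes\mathcal V^i$. For a projective morphism $g$, strictness gives
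\begin{equation}\label{eq:strict}
F_i\,{}^pH^j(g_*P)=R^jg_*F_iP\qquad\text{if }F_{i-1}P=0.
\end{equation}
For a projective model $Z$ of $\C(X)$, put $\cK_Z=F_{-3}\IC_Z(\V)$. This is the first non-zero step of the Hodge filtration. It is a torsion-free coherent sheaf on $Z$ which generically equals $\omega\otimes\V^{1,0}$. If $g:Y\to Z$ is a smooth projective model of $A\to B$, then by \cite{saitokol} and the hard Lefschetz theorem
\begin{equation}\label{eq:kollar}
\cK_Z\cong R^{r-1}g_*\omega_Y .
\end{equation}
Moreover $v_*\cK_{Z'}=\cK_Z$ for a birational morphism $v:Z'\to Z$.

\begin{prop}\label{prop:van}
If $A$ is simple and not good, then $H^0(X,\cK_X(1))=0$.
\end{prop}

\begin{proof}
Let $P=\IC_X(\V)$. By semisimplicity and the theorem of the fixed part, the Hodge module $\Phi^0(P)$ is the direct sum of a constant Hodge module and a Hodge module $Q$ without constant constituents.

We first show that $Q$ is simple. Let $\End(P)$ and $\End(Q)$ be the endomorphism algebras of the underlying perverse sheaves. These sheaves are semisimple and have no constant constituents, so $\Phi^0$ induces an isomorphism $\End(P)\to\End(Q)$ by Theorem \ref{thm:radon}. Both algebras carry Hodge structures, whose Hodge classes are the endomorphisms of Hodge modules. The evaluation map $\End(P)\otimes P\to P$ is a morphism of Hodge modules. Applying $\Phi^0$ to it shows that $\End(P)\to\End(Q)$ is a morphism of Hodge structures. So the endomorphism algebra of the Hodge module $Q$ is that of the variation $\V$, which is a division algebra. Hence $Q$ is simple.

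By Proposition \ref{prop:crit} there is a section $\sigma\in A(D)$ whose class in $M\otimes\Q$ is not $G$-invariant. Over a small enough open set $U\subset\Pd$, the module $\Phi^0(P)$ is a variation of weight $2$, with fibres the groups $H^1(\bar D_H,j_*\V)$ of the hyperplane sections. We may assume that $\sigma$ is defined over a finite \'etale cover $U'$ of $U$. Its cycle class is a flat section of this variation over $U'$, of type $(1,1)$ at every point (see \cite{zucker} or \cite[\S2.2]{fak}). By \eqref{eq:kummer} it is not invariant under $\pi_1(U)$, so its component in $Q$ is non-zero. The monodromy translates of this component span a subvariation of type $(1,1)$. Since $Q$ is simple, $Q=\IC_{\Pd}(\W)$ with $\W$ entirely of type $(1,1)$.

Therefore $F_{-N-2}Q$ vanishes generically. It is torsion-free, so it is zero. Only the constant summand contributes to $F_{-N-2}\Phi^0(P)$, which is thus a direct sum of copies of $\omega_{\Pd}=\cO(-N-1)$. On the other hand, the first non-zero step of $\pr_1^*P[N-1]$ has index $-N-2$ and equals $\pr_1^*\cK_X\otimes\omega_{\cI/\P^N}$, where
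\[
\omega_{\cI/\P^N}=\pr_1^*\cO(1)\otimes\pr_2^*\cO(-N).
\]
By \eqref{eq:strict}, $\pr_{2*}\pr_1^*(\cK_X(1))$ is a direct sum of copies of $\cO(-1)$. Taking global sections gives the result.
\end{proof}

\section{Ruled surfaces}
\subsection{}
We keep the notation of \S\ref{sec:hodge}. Let $S$ be a smooth projective model of $\C(X)$ and write $\cK=\cK_S$. Let $\cE$ be the double dual of $\cK\otimes\omega_S^{-1}$. It is a vector bundle of rank $r$, and $\cK=\omega_S\otimes\cE$ outside a finite set.

By \eqref{eq:kollar} and \cite[Theorem 2.6]{kol2}, in codimension one $\cE$ is the upper canonical extension of $\V^{1,0}$, which has the following description. Near a general point of a prime divisor $\Delta=\{z=0\}$, pass to a cyclic cover $z=y^\nu$ on which the monodromy is unipotent. Choose a frame $e_1,\dots,e_r$ of the canonical extension of $\V^{1,0}$ on the cover, consisting of eigenvectors for $\mu_\nu$. Then $\cE$ has the frame $y^{-\nu\alpha_i}e_i$, where $\alpha_i=\alpha_i(\Delta)\in[0,1)\cap\frac1\nu\Z$ is chosen to make this section invariant. Put $w_\Delta=\sum_i\alpha_i(\Delta)$. It is zero for all but finitely many $\Delta$.

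\begin{lem}\label{lem:weights}
\begin{enumerate}
\item The $\Q$-divisor class $\lambda=c_1(\cE)-\sum_\Delta w_\Delta\Delta$ is nef.
\item For every $\Delta$ we have $r-w_\Delta\geq r/2\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a generically finite surjection $\rho:S'\to S$ from a smooth projective surface, such that $\rho^*\V$ is defined outside a simple normal crossing divisor and has unipotent local monodromy. The canonical extension $\cE'$ of $\rho^*\V^{1,0}$ is nef \cite{kaw}. By the local description, $\rho_*c_1(\cE')=(\deg\rho)\lambda$. The projection formula now gives (1).

On the limit of $\V$ along $\Delta$, the semisimple part of the local monodromy preserves both the polarisation and the Lagrangian subspace $F^1$. Up to a common choice of sign in the exponent, its eigenvalues on $F^1$ are $\exp(2\pi\sqrt{-1}\,\alpha_i)$. So the $2r$ eigenvalues on $\V$ are $\exp(\pm2\pi\sqrt{-1}\,\beta_i)$, where $\beta_i=1-\alpha_i\in(0,1]$. The characteristic polynomial has integer coefficients. Removing its factors $t-1$ and evaluating at $t=1$ gives a non-zero integer, so
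\[
\prod_{\beta_i<1}(2\sin\pi\beta_i)^2\geq1 .
\]
Since $2\sin\pi\beta\leq2\pi\beta$, it follows that $\prod_{i=1}^r2\pi\beta_i\geq1$. The inequality of arithmetic and geometric means gives $\sum_i\beta_i\geq r/2\pi$, which is (2).
\end{proof}

Suppose that $\varpi:S\to\Gamma$ is a surjection onto a smooth curve. In view of \eqref{eq:kollar}, Koll\'ar's theorems \cite[Theorem 2.1]{kol1}, \cite[Theorem 3.4]{kol2} and \cite[Theorem 10.19]{kolbook} give the following.
\begin{itemize}
\item[(K1)] $H^i(S,\cK\otimes\mathcal N)=0$ for $i>0$ if $\mathcal N$ is a nef and big line bundle.
\item[(K2)] $R^1\varpi_*\cK$ is torsion-free.
\item[(K3)] $H^1(\Gamma,\varpi_*\cK\otimes\mathcal N)=0$ if $\mathcal N$ is an ample line bundle on $\Gamma$.
\end{itemize}

\subsection{}
We can now treat all complex surfaces.

\begin{prop}\label{prop:surf}
Let $X\subset\P^N$ be a complex surface, and suppose that some abelian variety over $\C(X)$ is not good. Then $X$ is a cone over a rational curve of degree at most $6$.
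\end{prop}

\begin{proof}
We may assume that $X$ is not a plane. By Lemma \ref{lem:weil} there is a simple $A$ which is not good.

\smallskip
\emph{Step 1: $X$ is ruled.} By Proposition \ref{prop:node}, all the binary quadratic forms in the second fundamental form at a smooth point of $X$ are degenerate. They are then multiples of a single square, so the Gauss map of $X$ has positive-dimensional fibres. Its general fibres are therefore lines \cite[\S2]{gh}. Normalising the closure of this family of lines, we obtain a $\P^1$-bundle $\varpi:S\to\Gamma$ over a smooth projective curve, and a birational morphism $v:S\to X$ which embeds each fibre as a line. Let $f$ be a general fibre and $L=v^*\cO(1)$. Then $L$ is nef and big, $L\cdot f=1$, and by Proposition \ref{prop:van}
\begin{equation}\label{eq:van}
H^0(S,\cK\otimes L)=0.
\end{equation}

\smallskip
\emph{Step 2: $R^1\varpi_*\cK=0$.} Suppose that $\V$ has non-zero invariants on $f\cap B$. After shrinking $B$, these invariants form a subvariation which comes from an open subset of $\Gamma$. As $A$ is simple, it is isogenous to the pullback $A_1$ of an abelian variety $A_0$ over $\C(\Gamma)$. But $D\to\Gamma_{\Kb}$ is birational, so the composite
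\[
A_0(\Kb(\Gamma))\to A_1(\Kb(X))\to A_1(\Kb(D))
\]
is bijective. By Proposition \ref{prop:crit} and Lemma \ref{lem:weil}, $A_1$ and $A$ are good, contrary to assumption.

So there are no invariants, and $H^2(f,j_*\V)=0$ by duality. By \eqref{eq:strict}, $R^1\varpi_*\cK$ is a torsion sheaf, and by (K2) it is zero. In particular $H^1(f,\omega_f\otimes\cE)=0$, so every summand of $\cE|_f$ has positive degree. Thus
\begin{equation}\label{eq:m}
m:=c_1(\cE)\cdot f\geq r,
\end{equation}
and the vector bundle $\cF=\varpi_*(\cK\otimes L)$ has rank $m>0$.

\smallskip
\emph{Step 3: $X$ is a cone over a rational curve.} For any $x,y\in\Gamma$, (K1) and the Leray spectral sequence give $H^1(\Gamma,\cF(x-y))=0$. Taking $x=y$ and using \eqref{eq:van}, we find $\chi(\cF)=0$. So $\cF(x-y)$ has no cohomology for any $x,y$. This means that evaluation of the global sections of $\cF(x)$ at every point $y$ is bijective, so $\cF(x)$ is trivial for every $x$. Hence $\cO(x-y)^{\oplus m}$ is trivial for all $x,y$. Therefore $\Gamma=\P^1$ and $\cF\cong\cO(-1)^{\oplus m}$.

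Write $\varpi_*L=\cO(c)\oplus\cO(e)$ with $0\leq c\leq e$, so that $\deg X=L^2=c+e$. If $c=e=1$, then $X$ is a smooth quadric, which has a nodal hyperplane section. If $c\geq1$ and $c+e>2$, then $L-f$ is nef and big, and (K1) gives $H^1(\P^1,\cF(-1))=0$, which is false. So $c=0$. There is then a section $\Sigma$ of $\varpi$ with $L\sim\Sigma+ef$ and $L\cdot\Sigma=0$. It is contracted by $v$, so $X$ is a cone over a rational curve of degree $e$. Since $X$ is not a plane, $e\geq2$.

\smallskip
\emph{Step 4: $c_1(\cE)\cdot L=r$.} Multiplication by the equation of $\Sigma$ embeds $(\varpi_*\cK)(e)$ in $\cF$. So every line bundle summand of $\varpi_*\cK$ has degree at most $-1-e\leq-3$. By (K3) every such summand has degree at least $-2$. Hence $\varpi_*\cK=0$, and $\chi(\cK)=0$ by Step 2. Also $\chi(\cK\otimes L)=0$ by \eqref{eq:van} and (K1). For a general $C\in|L|$, which is a smooth rational curve, the exact sequence
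\[
0\to\cK\to\cK\otimes L\to\omega_C\otimes\cE|_C\to0
\]
now gives $0=\chi(\omega_C\otimes\cE|_C)=c_1(\cE)\cdot L-r$.

\smallskip
\emph{Step 5: $e\leq6$.} Put
\[
\Theta=c_1(\cE)-w_\Sigma\Sigma=\lambda+\sum_{\Delta\neq\Sigma}w_\Delta\Delta .
\]
By Lemma \ref{lem:weights}(1), $\Theta\cdot\Sigma\geq0$. Using Step 4, \eqref{eq:m} and Lemma \ref{lem:weights}(2), we get
\[
r=\Theta\cdot L=\Theta\cdot\Sigma+e\,\Theta\cdot f\geq e(m-w_\Sigma)\geq e(r-w_\Sigma)\geq\frac{er}{2\pi}.
\]
Hence $e\leq2\pi<7$.
\end{proof}

\section{Proofs of the theorems}
\subsection{}
We cut $B$ by one hypersurface at a time.

\begin{proof}[Proof of Theorem \ref{thm:any}]
A general curve $C$ of the given type is irreducible and generically reduced by Bertini's theorem. It is a local complete intersection, so it is integral. Thus $A(C)$ injects into $A(C\cap B')$ for any open subset $B'$ meeting $C$, while $A(B)=A(B')$. We may therefore shrink $B$ and assume that $u$ is unramified. In case (1), order the degrees so that $d_{n-1}\geq2$.

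Choose $k_0$ as in Lemma \ref{lem:vg}, and take $(H_1,\dots,H_{n-1})$ generic over $k_0$. Then each $H_i$ is generic over the algebraic closure of the field generated over $k_0$ by the preceding ones. By means of the Veronese embeddings we view each $H_i$ as a hyperplane. Lemmas \ref{lem:vg} and \ref{lem:high} show that $A(B)\to A(B_2)$ is bijective, where $B_2$ is the surface $u^{-1}(H_1\cap\dots\cap H_{n-2})$.

Let $Y$ be the closure of $u(B_2)$, re-embedded by forms of degree $d_{n-1}$. It has a hyperplane section with an ordinary double point at a smooth point. In case (2) this is the hypothesis. In case (1), take a smooth point $y$ and linear forms $l_0,l_1,l_2$ such that $l_0(y)\ne0$ and $l_1/l_0$, $l_2/l_0$ are local parameters at $y$, and use $l_0^{d_{n-1}-2}l_1l_2$. By Proposition \ref{prop:node} and Lemmas \ref{lem:weil} and \ref{lem:vg}, the map $A(B_2)\to A(C)$ is bijective.
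\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (1) fails. The argument just given, with Proposition \ref{prop:surf} in place of Proposition \ref{prop:node}, shows that a very general linear surface section $Y$ of $X$ is a cone over a rational curve of degree $e\leq6$. Here $e=\deg X$, and if $e=1$ then $X$ is linear. Let $e\geq2$. The vertex of $Y$ has multiplicity $e$ on $Y$. It also has multiplicity $e$ on $X$, because a general hyperplane section preserves the multiplicity at each of its points \cite[Proposition 4.5]{dfem}. The points of $X$ of multiplicity $\deg X$ are exactly those over which $X$ is a cone \cite[\S5A]{mum}, and they form a linear space. This space meets a very general linear space of codimension $n-2$, so it has dimension at least $n-2$. As $X$ is not linear, the dimension is exactly $n-2$. So $X$ is a cone over its general curve section, which is rational of degree $e$. Thus (2) fails.

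Conversely, suppose that (2) fails. In suitable coordinates $X$ has a birational parametrisation
\[
(t,w_1,\dots,w_{n-1})\mapsto[\varphi_0(t):\dots:\varphi_s(t):w_1:\dots:w_{n-1}],
\]
where the $\varphi_i$ are polynomials of degree at most $6$ with no common zero. A general linear curve section $C_X$ of $X$ is given by $w_i=q_i(t)$, where the $q_i$ are general linear combinations of the $\varphi$'s. Consider the elliptic curve
\[
E:\ y^2=x^3+t^6+w_1
\]
over $\C(X)$. Put $w=t^6+w_1$. Over the algebraic closure of $\C(t,w_2,\dots,w_{n-1})$, the equation $y^2=x^3+w$ defines a rational elliptic surface with a fibre of type $II^*$. So $E(\C(X))$ has rank $0$ by the Shioda--Tate formula \cite{shioda}.

The linear system of binary sextics spanned by $t^6$ and the $\varphi_i$ has no base points, so $t^6+q_1(t)$ has six distinct roots. The restriction of $E$ to $C_X$ is therefore a rational elliptic surface whose singular fibres are six fibres of type $II$. By the same formula, $E(\C(C_X))$ has rank $8$.

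Let $A$ be the pullback of $E$ to a suitable open subset $B'$ of $B$, and let $A'$ be its Weil restriction to $\C(X)$. As in Lemma \ref{lem:weil}, for a general linear curve $C$ the map $A(B')\to A(C\cap B')$ is identified with $A'(\C(X))\to A'(\C(C_X))$. Since $E$ is an isogeny factor of $A'$, its cokernel has rank at least $8$. Thus (1) fails.
\end{proof}

\subsection{}\label{sec:charp}
We finish with two examples in characteristic $p>0$. Let $q>1$ be a power of $p$. In both examples every morphism from $B$ to an abelian variety is constant, while the general linear curve is birational to a fixed smooth projective curve $C_0$ of positive genus. So restriction is not surjective for the constant abelian scheme $\mathrm{Jac}(C_0)\times B$.

First let $B=X$ be the smooth surface $\sum_{i=0}^3x_i^{q+1}=0$ in $\P^3$. All its smooth plane sections are isomorphic to the Fermat curve of degree $q+1$ \cite{beau}.

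Next let $B=\A^2$ and $u(t,z)=[1:t:t^{q+1}:z^p-z]$. Then $X$ is a cone over a rational curve of degree $q+1$. A general linear curve has equation $z^p-z=at^{q+1}+bt+c$, and after rescaling $t$ we may assume that $a=1$. Replace $t$ by $t+s$, where $s^q+s^{1/q}+b=0$. The right-hand side becomes $t^{q+1}+h^p-h$ for some $h\in k[t]$. So the curve is isomorphic to $z^p-z=t^{q+1}$, which has genus $(p-1)q/2$.

\end{document}
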